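\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Normal forms and moduli of singularities of CMC $1$ faces]
{Normal forms and moduli of singularities of spacelike mean curvature one surfaces in de Sitter space}
\author{Claude}
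\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all singular points without moduli on spacelike constant mean curvature one surfaces (CMC $1$ faces) in the de Sitter $3$-space. The exceptional singular points in the classification of Honda and Sato turn out to be the cuspidal $B_k$ singularities, $2\le k\le\infty$, all of which occur. This removes the admissibility condition from their duality theorem. We also prove that $A_k$-type singular points occur if and only if $k\le 6$, and we find all CMC $1$ faces having a singular point diffeomorphic to the standard cone.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $S^3_1$ be the de Sitter $3$-space, and put $i=\sqrt{-1}$. The only complete spacelike surfaces of constant mean curvature one in $S^3_1$ are the totally umbilic ones \cite{Akutagawa, Ramanathan}. One therefore allows singular points and works with the {\it CMC $1$ faces} of Fujimori \cite{Fujimori}. A CMC $1$ face $f$ is given locally by Weierstrass data $(g,\omega)$, and the data $(g,-i\omega)$ give its {\it conjugate} $f^\sharp$. Fujimori, Saji, Umehara and Yamada \cite{FSUY} showed that the generic singular points are cuspidal edges, swallowtails and cuspidal cross caps, and that conjugation exchanges the last two.

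Two map germs are {\it $\A$-equivalent} if they differ by $C^\infty$ diffeomorphisms of the source and the target. A singular point is named after the germ in the following list to which it is $\A$-equivalent:
\[
\begin{array}{ll}
A_k\text{-type }(k\ge2) & (u,\,-(k+1)v^k-2uv,\,kv^{k+1}+uv^2),\\[1mm]
\text{conelike} & v\,(\cos u,\sin u,1),\\[1mm]
\text{cuspidal }S_k^\pm\ (k\ge0) & (u,\,v^2,\,v^3(u^{k+1}\pm v^2)),\\[1mm]
5/2\text{-cuspidal edge} & (u,\,v^2,\,v^5),\\[1mm]
\text{cuspidal }B_k^\pm\ (k\ge1) & (u,\,v^2,\,v^3(u^2\pm v^{2k})),\\[1mm]
\text{cuspidal }B_\infty & (u,\,v^2,\,u^2v^3).
\end{array}
\]
The types $A_2$, $A_3$, $A_4$ and cuspidal $S_0$ are the cuspidal edge, the swallowtail, the cuspidal butterfly and the cuspidal cross cap. Cuspidal $B_1^\pm$ is the same as cuspidal $S_1^\pm$. The cuspidal $B_k$ germs are the frontal versions of Mond's $B_k$ series \cite{Mond}, studied by Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{MNO}.

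At a non-degenerate singular point of a front, consider the determinant of the singular direction and the null direction along the singular curve. The point is called {\it generalized $A_k$} if this function has a zero of order $k-2$, and {\it generalized conelike} if it vanishes identically. The finest classification that we know of is due to Honda and Sato. The condition $(\mathbb S)$ and the invariant $\sigma$ in it are recalled in Section~\ref{sec:prelim}.

\begin{fact}[{\cite[Theorem C]{HS}}]\label{fact:HS}
Each non-degenerate singular point of a CMC $1$ face belongs to one of six classes:
{\rm(1)} $A_k$-type with $k\le4$;
{\rm(2)} generalized $A_k$ with $k\ge5$;
{\rm(3)} generalized conelike;
{\rm(4)} cuspidal $S_k$;
{\rm(5)} points satisfying $(\mathbb S)$ and $\sigma=12$;
{\rm(6)} $5/2$-cuspidal edges.
\end{fact}

The classes (2), (3) and (5) are not described there up to $\A$-equivalence. Because of the class (5), the duality between cuspidal butterflies and cuspidal $S_1$ singularities \cite[Theorem B]{HS} requires an admissibility condition. This leaves the following questions.
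{\it What are the singular points with $\sigma=12$? When is a generalized $A_k$ or generalized conelike singular point equivalent to its model? How far can a classification by a countable list of normal forms go?}

\subsection{Results}
We first settle the class (5). A criterion for the index $k$ and the sign is given in Theorem~\ref{thm:criterion}.

\begin{introtheorem}\label{thm:A}
A non-degenerate singular point satisfying $(\mathbb S)$ and $\sigma=12$ is a cuspidal $B_k$ singular point with $2\le k\le\infty$. All of the types cuspidal $B_k^\pm$ $(k\ge2)$ and cuspidal $B_\infty$ occur on CMC $1$ faces.

Moreover, a CMC $1$ face $f$ has a cuspidal butterfly at $p$ if and only if $f^\sharp$ has a cuspidal $B_k$ singular point at $p$ for some $1\le k\le\infty$. The same holds with $f$ and $f^\sharp$ exchanged.
\end{introtheorem}

Next we treat the class (2). The $A_k$ model is the tangent developable of a curve of type $(k-1,k,k+1)$. Ishikawa \cite{Ishikawa} showed that, for $k\ge5$, this type does not determine the tangent developable up to diffeomorphism. For CMC $1$ faces we find that the model itself ceases to occur.

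\begin{introtheorem}\label{thm:B}
{\rm(1)} Let $k\ge2$. There is a CMC $1$ face with an $A_k$-type singular point if and only if $k\le6$.

{\rm(2)} Let $k\ge5$. Generalized $A_k$ singular points of CMC $1$ faces have an $\A$-invariant $(a_2,\dots,a_{k-2})\in\R^{k-3}$, defined up to the scaling $a_d\mapsto\lambda^da_d$ $(\lambda\ne0)$, which takes every value. For $k=5$ it is a complete invariant.
\end{introtheorem}

Thus for $k\ge4$ the conjugate of a cuspidal $S_k$ singular point, which is generalized $A_{k+3}$ by \cite{HS}, is never of type $A_{k+3}$.

For the class (3), let $G$ be the hyperbolic Gauss map and $Q$ the Hopf differential. The map $G$ is a local coordinate at a non-degenerate singular point. After an isometry we may assume that it is finite there.

\begin{introtheorem}\label{thm:C}
Let $p$ be a generalized conelike singular point of a CMC $1$ face $f$, and regard $\chi:=-dG^2/Q$ as a function of $G$.

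{\rm(1)} The point $p$ is conelike if and only if $\chi$ is a polynomial of degree at most $4$.

{\rm(2)} Suppose that $G,\chi,\chi',\chi''$ are algebraically independent. Then any germ of a CMC $1$ face which is $\A$-equivalent to $f$ at $p$ coincides with it up to an isometry of $S^3_1$ and a change of parameters.
\end{introtheorem}

Here ``conelike'' has the local meaning of \cite{HS}, which differs from the notion for compact singular curves in \cite{FRUYY}.

Finally, we say that a singular point {\it has moduli} if arbitrarily small perturbations of the Weierstrass data produce uncountably many $\A$-classes near it (Definition~\ref{def:moduli}). The next theorem does not assume non-degeneracy.

\begin{introtheorem}\label{thm:D}
A singular point of a CMC $1$ face has no moduli if and only if it is one of the following:
\begin{enumerate}
\item an $A_k$-type singular point with $k=2,3,4$,
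\item a cuspidal $S_k$ singular point with $k\ge0$,
\item a cuspidal $B_k$ singular point with $2\le k\le\infty$,
\item a $5/2$-cuspidal edge.
\end{enumerate}
\end{introtheorem}

We do not give complete invariants for generalized $A_k$ singular points with $k\ge6$, for the generalized conelike singular points not covered by Theorem~\ref{thm:C}, or for degenerate singular points.

Section~\ref{sec:prelim} puts the Weierstrass data into a form adapted to the singular curve. Section~\ref{sec:chord} introduces the {\it chord function}, which controls both of the classes (3) and (5). Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections~\ref{sec:B}, \ref{sec:Ak}, \ref{sec:cone} and \ref{sec:final}. The appendix computes two Taylor coefficients of the chord function.

\section{CMC $1$ faces near a singular point}\label{sec:prelim}

\subsection{CMC $1$ faces}
We regard $S^3_1$ as the set of $2\times2$ Hermitian matrices of determinant $-1$, with the metric induced by the quadratic form $-\det$. Let $I$ be the identity matrix, and set
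\[
e_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
e_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
N(w)=\begin{pmatrix}w&-w^2\\1&-w\end{pmatrix}.
\]

\begin{fact}[\cite{Fujimori}]
Up to isometry, the germs of CMC $1$ faces at a singular point $p$ are the maps $f=Fe_3F^*$, where
\[
F^{-1}dF=N(g)\,\omega,\qquad F(p)=I,
\]
$g$ is a non-constant holomorphic function with $|g(p)|=1$, and $\omega$ is a holomorphic $1$-form with $\omega(p)\ne0$. The singular set is $\{|g|=1\}$.
\end{fact}

We have $Q=\omega\,dg$ and $G=dF_{11}/dF_{21}$. Put $\varphi=dg/(g^2\omega)$ and $V=g\,d/dg$. A non-degenerate singular point is {\it of the first kind} if the null direction is transverse to the singular curve.

\begin{fact}[{\cite{FSUY}, \cite[Sections 2, 4 and 5]{HS}}]\label{fact:criteria}
The point $p$ is non-degenerate if and only if $dg(p)\neq0$. It is of the first kind if and only if $\Im\varphi(p)\ne0$. It is generalized $A_k$ {\rm(}resp.\ generalized conelike{\rm)} if and only if $\Re\varphi(p)\neq0$ and $\Im\varphi$ vanishes to order exactly $k-2$ {\rm(}resp.\ identically{\rm)} along the singular curve. For $k\le4$, generalized $A_k$ singular points are of type $A_k$.
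\end{fact}

The condition $(\mathbb S)$ of \cite{HS} is $\Re\varphi(p)=\Im V\varphi(p)=0$. When it holds, one sets $\sigma=\Re V^2\varphi(p)$.

\subsection{Adapted data}
Conjugating $F$ by a constant matrix changes $g$ and $G$ by the corresponding M\"obius transformation and leaves $Q$ unchanged. Let $C\in\SL(2,\C)$ represent the transformation
\[
g=g(p)\,\frac{1-iw}{1+iw}.
\]
Then $Ce_2C^*=e_3$. After replacing $F$ by $C^{-1}FC$, the surface is congruent to $Fe_2F^*=F\bar F^{-1}e_2$. We drop the constant factor $e_2$ and rename the new $1$-form $\omega$. From now on,
\begin{equation}\label{eq:model}
f=F\bar F^{-1},\qquad F^{-1}dF=N(w)\,\omega,\qquad F(p)=I,\quad w(p)=0,
\end{equation}
and $S^3_1=\{M\in\SL(2,\C)\,;\,M\bar M=I\}$, with the metric induced by $\det$. Conjugation by a real matrix is an isometry. Writing $w=u+iv$, the singular set is $\{v=0\}$.

We use the holomorphic coordinates $(\alpha,\beta,\gamma)$ on $\SL(2,\C)$ near $I$ given by
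\begin{equation}\label{eq:coord}
M=\begin{pmatrix}\tau+\beta&-\gamma\\ \alpha&\tau-\beta\end{pmatrix},\qquad
\tau=\sqrt{1-\Delta},\quad \Delta:=\alpha\gamma-\beta^2 .
\end{equation}
Inversion changes the sign of $(\alpha,\beta,\gamma)$. Hence $S^3_1$ is the set where $\alpha,\beta,\gamma$ are purely imaginary, and $\Im(\alpha,\beta,\gamma)$ is a chart of $S^3_1$. We denote by $\check f$ the expression of $f$ in this chart.

We also write $(\alpha,\beta,\gamma)$ for the components of a trace-free matrix, so that $N(w)$ has the components $(1,w,w^2)$. By \eqref{eq:model},
\begin{equation}\label{eq:df}
df=2i\,F\,\Im\bigl(N(w)\omega\bigr)\,\bar F^{-1}.
\end{equation}
The map $X\mapsto iFX\bar F^{-1}$ is an isometry from $(\mathfrak{sl}(2,\R),\,\beta^2-\alpha\gamma)$ onto $T_fS^3_1$. In this frame the covector
\begin{equation}\label{eq:conormal}
\nu=|w|^2\,d\alpha-2u\,d\beta+d\gamma,\qquad \langle\nu,\nu\rangle=-4v^2,
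\end{equation}
annihilates $df$. So $(f,[\nu])$ is the Legendrian lift of $f$. Since regular points are dense, every $\A$-equivalence respects the Legendrian lifts.

If $p$ is non-degenerate, then $w$ is a local coordinate, and we write
\[
\omega=q(w)\,dw,\qquad q=\sum_{n\ge0}q_nw^n,\qquad \psi:=1/q .
\]
Then $Q=q\,dw^2$, and every holomorphic germ $q$ with $q_0\ne0$ arises. The conjugate corresponds to $-iq$. We are still free to replace $w$ by $w/(1+cw)$ with $c\in\R$.

Since $\varphi=-4\psi/(1+w^2)^2$ and $V=\frac i2(1+w^2)\,d/dw$, we obtain the following. Real and imaginary parts of $q$ and $\psi$ are always taken along the real axis.

\begin{lemma}\label{lem:dictionary}
A non-degenerate singular point is of the first kind if and only if $\Im q_0\ne0$. It is generalized $A_k$ with $k\ge3$ {\rm(}resp.\ generalized conelike{\rm)} if and only if $\Im q$ vanishes to order exactly $k-2$ {\rm(}resp.\ identically{\rm)}. It satisfies $(\mathbb S)$ if and only if $\Re\psi$ vanishes to order at least $2$, and then $\sigma=\Re\psi''(0)$.
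\end{lemma}

Finally we put $(Y_1,Y_2)^T:=F\,(w,1)^T$. By \eqref{eq:model},
\begin{equation}\label{eq:Y}
Y_j''=qY_j,\quad Y_1=w+O(w^3),\quad Y_2=1+O(w^2),\quad G=\frac{Y_1}{Y_2},\quad dG=\frac{dw}{Y_2^2}.
\end{equation}

\section{The chord function}\label{sec:chord}

Let $F^{-1}F'=q(w)N(w)$ with $q_0\ne0$. For small $m,\varepsilon\in\C$ we consider the {\it chord}
\[
T(m,\varepsilon):=F(m-\varepsilon)^{-1}F(m+\varepsilon).
\]
In this section $\alpha,\beta,\gamma,\tau,\Delta$ are evaluated at $T(m,\varepsilon)$.

\begin{proposition}\label{prop:chord}
The functions $x:=\beta/\alpha$ and $\alpha$ are holomorphic coordinates of the $(m,\varepsilon)$-space at the origin. They are even and odd in $\varepsilon$, respectively, and
\[
x=m+O(\varepsilon^2),\qquad \alpha=2q(m)\varepsilon+O(\varepsilon^3).
\]
There is a unique holomorphic germ $\Phi(x,s)=\sum_{j\ge0}\Phi_j(x)s^j$ such that
\begin{equation}\label{eq:Phi}
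\Delta=\alpha^4\Phi(x,\alpha^2),\qquad\text{that is,}\qquad
\gamma=\alpha x^2+\alpha^3\Phi(x,\alpha^2).
\end{equation}
\end{proposition}

\begin{proof}
Since $T(m,-\varepsilon)=T(m,\varepsilon)^{-1}$, the vector $(\alpha,\beta,\gamma)$ is odd in $\varepsilon$. Therefore it equals $2q(m)\varepsilon\,(1,m,m^2)+O(\varepsilon^3)$. This proves the assertions on $x$ and $\alpha$. It also shows that $\Delta$ is even and $O(\varepsilon^4)$, which gives $\Phi$.
\end{proof}

We call $\Phi$ the {\it chord function} of $q$. It is computed from a differential equation. For $m=0$ we have
\[
dT/d\varepsilon=q(-\varepsilon)N(-\varepsilon)T+q(\varepsilon)TN(\varepsilon).
\]
With $q_\pm:=q(\varepsilon)\pm q(-\varepsilon)$, this reads
\begin{equation}\label{eq:ODE}
\begin{aligned}
\alpha'&=q_+(\tau+\varepsilon\alpha)-q_-\beta,\\
\beta'&=q_-\bigl(\varepsilon\tau+\tfrac12(\varepsilon^2\alpha-\gamma)\bigr),\\
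\gamma'&=q_+(\varepsilon^2\tau-\varepsilon\gamma)+q_-\varepsilon^2\beta .
\end{aligned}
\end{equation}
The next lemma is deduced from \eqref{eq:ODE} in the appendix.

\begin{lemma}\label{lem:Phi}
We have
\[
\Phi_0=\frac{\psi^2}{12},\qquad
\Phi_1=\frac{\psi^3(\psi''-12)}{240}-\frac{\psi^2(\psi')^2}{720}.
\]
\end{lemma}

\section{Duality between cuspidal butterflies and cuspidal $B_k$ singularities}\label{sec:B}

\subsection{A normal form at singular points of the first kind}

\begin{theorem}\label{thm:normal}
Let $p$ be a singular point of the first kind, and put $P(x,s):=\Im\Phi(x,s)$ for real $x,s$. Then $f$ at $p$ is $\A$-equivalent to
\begin{equation}\label{eq:fold}
(x,y)\longmapsto\bigl(x,\,y^2,\,y^3P(x,y^2)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
For real $(x,y)$, let $(m,\varepsilon)$ be the point with the coordinates $(x,\alpha)=(x,y)$, and put
\[
w(x,y):=m+\varepsilon=x+\tfrac12\psi(x)y+O(y^2).
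\]
As $\Im\psi(0)\ne0$, the pair $(x,y)$ is a real coordinate system of the source. Moreover $w(x,-y)=m-\varepsilon$. With $F_\pm=F(m\pm\varepsilon)$ and $T=F_-^{-1}F_+$ we have
\[
f(x,y)-f(x,-y)=F_-\,(T-\bar T)\,\bar F_+^{-1}.
\]
The components $\alpha=y$ and $\beta=xy$ of $T$ are real. By \eqref{eq:coord} and \eqref{eq:Phi}, $\Im\gamma=y^3P$ and $2\Re\tau\,\Im\tau=-y^4P$. Hence
\[
T-\bar T=-2i\,y^3P(x,y^2)\left\{\begin{pmatrix}0&1\\0&0\end{pmatrix}+\frac{y}{2\Re\tau}\,I\right\}.
\]
Splitting $\check f$ into its even and odd parts in $y$, we get
\[
\check f(x,y)=E(x,y^2)+y^3P(x,y^2)\,Z(x,y^2),\qquad Z(0,0)=(0,0,1),
\]
with analytic $\R^3$-valued germs $E(x,s)$ and $Z(x,s)$.

On the other hand, \eqref{eq:model} and $N(0)^2=0$ give
\[
\check f=\bigl(\Im(2q_0w+q_1w^2),\ \Im(q_0w^2),\ 0\bigr)+O(|w|^3).
\]
Thus $E_x(0,0)=(2\Im q_0,0,0)$ and $E_s(0,0)=(*,\frac14\Im\psi(0),0)$. So the map $(x,s,z)\mapsto E(x,s)+zZ(x,s)$ is a local diffeomorphism, and it carries \eqref{eq:fold} to $\check f$.
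\end{proof}

Germs of this shape are classified by the following theorem of Mond.

\begin{fact}[{\cite[Section 4.1]{Mond}}]\label{fact:Mond}
Two germs $(x,y^2,yR_j(x,y^2))$ $(j=1,2)$ are $\A$-equivalent if and only if the functions $R_j(x,y^2)$ differ by a non-vanishing factor even in $y$ and a diffeomorphism germ commuting with $(x,y)\mapsto(x,-y)$.
\end{fact}

So in \eqref{eq:fold} we may multiply $P$ by a unit and make any change of coordinates preserving the half-plane $s\ge0$. It also follows that the order of $P(x,0)$ is an $\A$-invariant, and that the cuspidal $B_k^\pm$ and $B_\infty$ germs are pairwise inequivalent.

\subsection{Cuspidal $B_k$ singular points}
The first two cases of the next theorem are known \cite{FSUY, HS}. The third is new.

\begin{theorem}\label{thm:criterion}
Let $p$ be of the first kind, and let $\ell\le\infty$ be the order of $\Re\psi$ at $0$.
\begin{enumerate}
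\item If $\ell=0$ {\rm(}resp.\ $\ell=1${\rm)}, then $p$ is a cuspidal edge {\rm(}resp.\ a cuspidal cross cap{\rm)}.
\item If $\ell\ge2$ and $\sigma\ne12$, then $p$ is a cuspidal $S_{\ell-1}$ singular point for $\ell<\infty$, and a $5/2$-cuspidal edge for $\ell=\infty$.
\item Let $\ell=2$ and $\sigma=12$. Then $P_x=0$ defines a curve $x=x(s)$ through the origin, and
\[
h(s):=P(x(s),s)/\Im\psi(0)
\]
is $O(s^2)$. If $h=cs^k+O(s^{k+1})$ with $\pm c>0$, then $p$ is a cuspidal $B_k^\pm$ singular point. If $h\equiv0$, it is a cuspidal $B_\infty$ singular point.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\iota=\Im\psi(0)\ne0$. By Lemma~\ref{lem:Phi}, $P(x,0)=\frac16\Re\psi\,\Im\psi$ has order $\ell$. If $\ell=0$ or $1$, then $P$ reduces to $1$ or $x$, which gives (1).

If $\ell\ge2$, then $\psi(0)$ and $\psi'(0)$ are purely imaginary, and Lemma~\ref{lem:Phi} yields
\begin{equation}\label{eq:Ps}
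P_{xx}(0,0)=\frac{\iota\sigma}{6},\qquad P_s(0,0)=\frac{\iota^3(12-\sigma)}{240}.
\end{equation}
Suppose $\sigma\neq12$. Then $P=P(x,0)+sU(x,s)$ with $U(0,0)\ne0$. Taking $s|U|$ as the new $s$ and reparametrizing $x$, we reduce $\pm P$ to $x^\ell\pm s$, or to $s$ if $\ell=\infty$. This gives (2).

Suppose $\sigma=12$. Then $P_{xx}(0,0)=2\iota$ and $P_s(0,0)=0$. By the Morse lemma with the parameter $s$, we have $P/\iota=\tilde x^2+h(s)$ in new coordinates $(\tilde x,s)$, and $h(0)=h'(0)=0$. As $h$ is analytic, either it vanishes identically, or an increasing reparametrization of $s$ turns it into $\pm s^k$.
\end{proof}

To realize all of these types, we solve \eqref{eq:ODE} backwards.

\begin{proposition}\label{prop:realize}
Let $H(s)$ be a holomorphic germ with $H(0)\neq0$. Then there is an even germ $q$ with $q_0\ne0$ whose chord function satisfies $\Phi(0,s)=H(s)$ and $\Phi(-x,s)=\Phi(x,s)$.
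\end{proposition}

\begin{proof}
For even $q$ we have $\beta=0$ in \eqref{eq:ODE}, and the system becomes
\begin{equation}\label{eq:even}
\alpha'=2q(\tau+\varepsilon\alpha),\qquad
\gamma'=2q\varepsilon(\varepsilon\tau-\gamma),\qquad \tau=\sqrt{1-\alpha\gamma}.
\end{equation}
We take $\alpha$ as the independent variable and set $s=\alpha^2$ and $\gamma=\alpha^3H(s)$. For $\varepsilon=\alpha\,n(s)$, the equation $(\tau+\varepsilon\alpha)\,d\gamma/d\alpha=\varepsilon(\varepsilon\tau-\gamma)$ reads
\[
\tau n^2-s(4H+2sH')\,n-\tau(3H+2sH')=0,\qquad \tau=\sqrt{1-s^2H}.
\]
It has a holomorphic solution with $n(0)^2=3H(0)\ne0$. Then $\alpha$ is an odd holomorphic function of $\varepsilon$, and the first equation of \eqref{eq:even} defines an even germ $q(\varepsilon)$ with $q_0\neq0$. The second equation holds by the choice of $n$. By uniqueness of solutions, $\Phi(0,s)=H(s)$.

Since $q$ is even, $F(-w)=e_3F(w)e_3$. Hence $T(-m,\varepsilon)=e_3T(m,\varepsilon)^{-1}e_3$ has the components $(\alpha,-\beta,\gamma)$, and $\Phi$ is even in $x$.
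\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion follows from Lemma~\ref{lem:dictionary} and Theorem~\ref{thm:criterion}\,(3).

Apply Proposition~\ref{prop:realize} to $H=-\frac13+ics^k$ with $k\ge2$ and $c\in\R$, choosing $n(0)=i$. Then $\psi(0)=2i$, $\psi'(0)=0$ and $P(0,s)=cs^k$. So $\sigma=12$ by \eqref{eq:Ps}. As $P$ is even in $x$, we have $x(s)=0$ and $h=cs^k/2$. The values $c=\pm1$ give cuspidal $B_k^\pm$, and $c=0$ gives cuspidal $B_\infty$.

By Theorem~\ref{thm:criterion} and Fact~\ref{fact:Mond}, $p$ is a cuspidal $B_k$ singular point for some $1\le k\le\infty$ exactly when it is non-degenerate and $\Re\psi$ has order $2$. It is a cuspidal butterfly exactly when it is non-degenerate and $\Im\psi$ has order $2$. Conjugation replaces $\psi$ by $i\psi$ and so exchanges the two conditions.
\end{proof}

\section{Generalized $A_k$ singular points}\label{sec:Ak}

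Throughout this section, $k\ge5$. We use generating functions, weight filtrations and the homotopy method, for which we refer to \cite{AGV}.

\subsection{Generating functions}
A function germ $S(t,x)$ defines a front
\[
f_S(t,x)=(x,y,z):=(x,\,-S_t,\,tS_t-S)
\]
with the conormal $S_x\,dx+t\,dy+dz$. Conversely, suppose that a front has a conormal $\mu\,dx+t\,dy+dz$ such that $(t,x)$ are coordinates of the source. Then the front is $f_S$ for $S:=-z-ty$, because $dS=\mu\,dx-y\,dt$. The $A_k$ model is $f_{S_0}$, where
\[
S_0:=t^{k+1}+xt^2 .
\]
We give $t,x,y,z$ the weights $1,k-1,k,k+1$. Let $I_m$ be the ideal of smooth germs in $(t,x)$ generated by the monomials of weight at least $m$. We put $\mathcal G:=S_0+I_{k+2}$.

\begin{lemma}\label{lem:S}
At a generalized $A_k$ singular point, a CMC $1$ face is $\A$-equivalent to $f_S$, where $S\in\mathcal G$ has the form
\begin{equation}\label{eq:S}
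\begin{gathered}
S=a(t)+xt^2+r^3W(t,x),\qquad W(0,0)\ne0,\\
r=x+\tfrac12a''(t),\qquad a=t^{k+1}(1+a_1t+a_2t^2+\cdots).
\end{gathered}
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item Along the singular curve $u=t+\frac13q_0t^3+\frac1{12}q_1t^4+O(t^5)$, and $a'''(t)$ is a constant multiple of $\Im q(u)\,\bigl(1+2q_0u^2+\frac23q_1u^3+O(u^4)\bigr)$.
\item Let $n\ge k-1$ and $c\in\R$. Adding $icw^n$ to $q$ changes both $a$ and $S$ by $\kappa c\,t^{n+3}$ modulo $I_{n+4}$, where $\kappa\ne0$ does not depend on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the stereographic chart $(x,y,z)=\Im(\alpha,-2\beta,\gamma)/(1+\tau)$, in which the metric is conformal to $dy^2-4\,dx\,dz$. Write the conormal as $\mu\,dx+t\,dy+dz$. Its squared length is a positive multiple of $t^2-\mu$. So \eqref{eq:conormal} shows that
\begin{equation}\label{eq:spacelike}
\mu-t^2=v^2\cdot(\text{a positive analytic function}).
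\end{equation}
On the singular curve the conormal is dual to the lightlike vector
\[
\boldsymbol n=iFN(u)\bar F^{-1}
=i\begin{pmatrix}Y_1\bar Y_2&-|Y_1|^2\\ |Y_2|^2&-Y_2\bar Y_1\end{pmatrix},
\]
so that $t=-dy(\boldsymbol n)/(2\,dx(\boldsymbol n))$. By \eqref{eq:df}, $f_u=2(\Im q)\,\boldsymbol n$ there. Since $\Im q=O(u^{k-2})$, we have $f-I=O(u^{k-1})$ and $\Im Y_j=O(u^k)$. Therefore, along $v=0$,
\begin{equation}\label{eq:tx}
t=Y_1/Y_2+O(u^k),\qquad dx/du=\Im q\cdot\bigl(Y_2^2+O(u^{k-1})\bigr).
\end{equation}
As $x=q_0v+O(|w|^2)$, it follows that $(t,x)$ are coordinates of the source. So $f=f_S$, and the singular curve is a graph $x=x_0(t)$.

By \eqref{eq:spacelike}, $S_x-t^2$ is $(x-x_0)^2$ times a unit. Integrating in $x$ from $x_0(t)$, we get
\[
S=a(t)+xt^2+(x-x_0)^3W,\qquad W(0,0)\ne0.
\]
The singular set of $f_S$ is $\{S_{tt}=0\}$, so $x_0=-a''/2$. Since $f_S(0,0)=0$, we have $a(0)=a'(0)=a''(0)=0$. By \eqref{eq:Y} and \eqref{eq:tx},
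\begin{equation}\label{eq:a3}
a'''(t)=-2\,\frac{dx/du}{dt/du}=-2\Im q\cdot\bigl(Y_2^4+O(u^{k-1})\bigr).
\end{equation}
Thus $a$ has order $k+1$. Multiplying $(x,y,z)$ by a constant makes its leading coefficient $1$, which proves \eqref{eq:S}. The assertion (1) follows from \eqref{eq:tx}, \eqref{eq:a3} and
\[
Y_1=w+\tfrac16q_0w^3+\tfrac1{12}q_1w^4+O(w^5),\qquad
Y_2=1+\tfrac12q_0w^2+\tfrac16q_1w^3+O(w^4).
\]

In (2), $F$ changes by $O(w^{n+1})$. Hence $x,t,\mu$ and $\boldsymbol n$, as functions of $w$, change by $O(|w|^{n+1})$. Up to the normalizing constant, which is unchanged, we have $a'''=-4\Im q\cdot dx(\boldsymbol n)/(dt/du)$. So $a'''$ changes by a fixed non-zero multiple of $ct^n$, up to $O(t^{n+1})$. The function $\mu(t,x)$ changes by an element of $I_{n+1}$, and $x_0$ changes by $O(t^{n+1})$. Therefore $r^3W=\int_{x_0}^x(\mu-t^2)\,dx$ changes by an element of $I_{n+k}\subset I_{n+4}$.
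\end{proof}

Replacing $w$ by $w/(1+cw)$ changes $\Im q_{k-1}$ by $(k+2)c\,\Im q_{k-2}$. So we can always arrange that
\begin{equation}\label{eq:normalize}
\Im q_{k-1}=0,\qquad\text{or equivalently}\qquad a_1=0 .
\end{equation}

\subsection{The action of diffeomorphisms}
We say that a germ $\xi=(\xi_1,\xi_2,\xi_3)$ in the variables $(x,y,z)$ has {\it weight $\ge d$} if the Taylor series of $\xi_1,\xi_2,\xi_3$ contain only terms of weight at least $k-1+d$, $k+d$, $k+1+d$, respectively. For $\lambda\neq0$, the map
\[
\Lambda_\lambda(x,y,z)=(\lambda^{k-1}x,\lambda^ky,\lambda^{k+1}z)
\]
replaces $S$ by $\lambda^{k+1}S(t/\lambda,x/\lambda^{k-1})$. It fixes $S_0$, preserves the form \eqref{eq:S}, and replaces $a_d$ by $\lambda^{-d}a_d$.

\begin{lemma}\label{lem:action}
Let $S,\tilde S\in\mathcal G$.
\begin{enumerate}
\item The target diffeomorphism of an $\A$-equivalence from $f_S$ to $f_{\tilde S}$ has the form $(\mathrm{id}+\xi)\circ\Lambda_\lambda$, where $\xi$ has weight $\ge1$.
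\item If $\xi$ has weight $\ge d\ge1$, then $(\mathrm{id}+\xi)\circ f_S$ has a generating function $S^\xi\in\mathcal G$, and
\[
S^\xi\equiv S-L_S\xi \mod I_{k+1+2d},\qquad L_S\xi:=S_x\,\xi_1+t\,\xi_2+\xi_3,
\]
where the $\xi_j$ are evaluated along $f_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of the image of the singular curve $\{S_{tt}=0\}$ have the leading terms
\[
-\tfrac12k(k+1)\,t^{k-1},\qquad (k^2-1)\,t^k,\qquad -\tfrac12k(k-1)\,t^{k+1}.
\]
The same holds for $\tilde S$. The diffeomorphism carries one curve to the other, with a change of parameter $t\mapsto\lambda t+O(t^2)$. Its non-linear terms have weight at least $2k-2>k+1$. Comparing leading terms, we see that its linear part is triangular with the diagonal part $\Lambda_\lambda$. This proves (1).

In (2), the new conormal is $(S_x,t,1)(I+D\xi)^{-1}$. It differs from $(S_x,t,1)$ by an element of $I_{2+d}\times I_{1+d}\times I_d$. So the new coordinates of the source are $\tilde t=t+\delta$ and $\tilde x=x+\xi_1$, where $\delta\in I_{1+d}$. This substitution and its inverse change elements of $I_m$ by elements of $I_{m+d}$. Modulo $I_{k+1+2d}$ we have
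\begin{align*}
S^\xi(\tilde t,\tilde x)&=-(z+\xi_3)-(t+\delta)(y+\xi_2)\equiv S-y\delta-t\xi_2-\xi_3,\\
S(\tilde t,\tilde x)&\equiv S-y\delta+S_x\xi_1 .
\end{align*}
Subtracting gives (2).
\end{proof}

Put $L:=L_{S_0}$. Let $\mathcal H_m$ be the space of polynomials in $(t,x)$ which are homogeneous of weight $m$. Let $\mathcal T_m\subset\mathcal H_m$ be the image under $L$ of the homogeneous $\xi$ of weight $m-k-1$. It is spanned by the {\it generators} $t^jx^{n_1}y^{n_2}z^{n_3}$ of weight $m$ with $j\le2$, where
\[
y=-(k+1)t^k-2xt,\qquad z=kt^{k+1}+xt^2 .
\]
We call $n_1+n_2+n_3$ the {\it degree} of the generator.

\begin{lemma}\label{lem:low}
Let $S\in\mathcal G$, and let $\xi$ have weight $\ge1$. Suppose that $S^\xi-S$ is a linear combination of $t^{k+3},\dots,t^{2k-1}$ modulo $I_{2k}$. Then $\xi$ has weight $\ge k-1$. In particular, $S^\xi\equiv S$ modulo $I_{2k}$.
\end{lemma}

\begin{proof}
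The generators of weight between $k+2$ and $2k-1$ are as follows:
\[
\begin{array}{c|cccc}
\text{weight}&k+2&k+3&2k-2&2k-1\\ \hline
\text{generators}&t^2y,\ tz&t^2z&x^2&tx^2,\ xy
\end{array}
\]
They are linearly independent. No non-zero combination of the last four is a function of $t$ alone, since $t^2z$ is the only one containing $xt^4$ and the other three are divisible by $x$.

Suppose that the lowest homogeneous part of $\xi$ has weight $d\le k-2$. By Lemma~\ref{lem:action}, the part of $S^\xi-S$ of weight $m=k+1+d$ is then a non-zero element of $\mathcal T_m$. By hypothesis, this part is zero if $m=k+2$, and is a multiple of $t^m$ otherwise. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:high}
Let $m\ge k+2$. If $m\ge k(k-3)$, then $\mathcal T_m=\mathcal H_m$. If $m\ge k(k-4)$, then $\mathcal T_m+\R t^m=\mathcal H_m$.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the space of polynomials in $x$ of degree at most $n$, with $\Pi_{-1}=0$. Setting $t=1$ identifies $\mathcal H_m$ with $\Pi_D$, where $D=\lfloor m/(k-1)\rfloor$. Then $x,y,z$ become pairwise coprime linear polynomials, and $z=x+k$.

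We claim that, for $\rho=0,1,2$, the generators of degree $n$ and weight $nk+\rho$ span $\Pi_n$. This is clear for $n=0$. For $n\ge1$, at least two of the numbers $\rho+1,\rho,\rho-1$ lie in $\{0,1,2\}$. By induction the span contains two of $x\Pi_{n-1}$, $y\Pi_{n-1}$, $z\Pi_{n-1}$, and so it is $\Pi_n$.

Now write $m=nk+\rho$ with $0\le\rho<k$ and $n\ge k-4$. For $n<n'\le D$, the number $e=m-n'(k-1)$ satisfies $0\le e<n'$. The claim gives $\mathcal T_m\supset x^{n'-e}\Pi_e\ni x^{n'}$. If $\rho\le2$, then also $\mathcal T_m\supset\Pi_n$, and hence $\mathcal T_m=\Pi_D$.

Let $\rho\ge3$. Then $n+1\le D$, and $n'-e=k-\rho$ for $n'=n+1$. So $\mathcal T_m$ contains $x^j$ for $k-\rho\le j\le D$, and we may work in $\R[x]/(x^{k-\rho})$, where $z$ is a unit. By the claim,
\[
\mathcal T_m\supset z^{\rho-2}\,\Pi_{n+2-\rho}.
\]
If $n\ge k-3$, this fills the quotient. If $n=k-4$, it is a hyperplane in the quotient. The hyperplane does not contain $1$, since the coefficient of $x^{k-1-\rho}$ in the Taylor series of $(x+k)^{2-\rho}$ is not zero.
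\end{proof}

\begin{lemma}\label{lem:determinacy}
If $S,\tilde S\in\mathcal G$ agree modulo $I_{k(k-3)}$, then $f_S$ and $f_{\tilde S}$ are $\A$-equivalent.
\end{lemma}

\begin{proof}
Put $m_0=k(k-3)$ and $S(\theta)=S+\theta(\tilde S-S)$, and fix $\theta_0\in[0,1]$. We now regard $I_m$ as an ideal of germs in $(t,x,\theta)$ at $(0,0,\theta_0)$. Through $f_{S(\theta)}$, it is a module over the ring $\mathcal R$ of germs in $(x,y,z,\theta)$.

The ideal generated by the pull-backs of $x,y,z$ contains $x$ and $t^k$. So $I_m\subset(x,y,z)I_{m_0}$ for large $m$, and $I_{m_0}$ is finitely generated over $\mathcal R$ by the Malgrange preparation theorem \cite[Chapter IV]{GG}. Let $\mathcal N\subset I_{m_0}$ be the submodule of all $L_{S(\theta)}\xi$, where $\xi$ depends on $\theta$ and has weight $\ge m_0-k-1\ge1$. By Lemma~\ref{lem:high}, $I_m\subset\mathcal N+I_{m+1}$ for all $m\ge m_0$. Hence $I_{m_0}=\mathcal N+(x,y,z)I_{m_0}$, and $\mathcal N=I_{m_0}$ by Nakayama's lemma.

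Choose $\xi$ with $L_{S(\theta)}\xi=S-\tilde S$. The contact form $\mu\,dx+t\,dy+dz$ takes the value $L_{S(\theta)}\xi$ on the contact lift of the vector field $\xi$. It takes the value $S-\tilde S$ on the $\theta$-derivative of the Legendrian lift of $f_{S(\theta)}$. So the difference of these two fields is an infinitesimal Legendrian deformation with zero Hamiltonian, and is therefore tangent to the Legendrian lift. Thus the flow of $\xi$ carries $f_{S(\theta_0)}$ to a reparametrization of $f_{S(\theta)}$ for $\theta$ near $\theta_0$. The base point is preserved, because the flow fixes the origin and the plane $dz=0$ there. The lemma follows from the compactness of $[0,1]$.
\end{proof}

\subsection{Existence and non-existence}
We begin with the case $k=5$.

\begin{theorem}\label{thm:A5}
Let $p$ be a generalized $A_5$ singular point, normalized by $\Im q_4=0$. Then $f$ at $p$ is $\A$-equivalent to $f_S$ with $S=t^6+a_2t^8+a_3t^9+xt^2$, where
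\[
a_2=\frac5{14}\left(\frac{\Im q_5}{\Im q_3}+3q_0\right),\qquad
a_3=\frac5{21}\left(\frac{\Im q_6}{\Im q_3}+\frac{11}{12}q_1\right).
\]
Two such points are $\A$-equivalent if and only if $(\tilde a_2,\tilde a_3)=(\lambda^2a_2,\lambda^3a_3)$ for some $\lambda\ne0$. In particular, $p$ is of type $A_5$ if and only if $a_2=a_3=0$.
\end{theorem}

\begin{proof}
The formulas follow by comparing $a'''=120t^3+336a_2t^5+504a_3t^6+\cdots$ with Lemma~\ref{lem:S}\,(1). The remaining terms of \eqref{eq:S} lie in $I_{10}$, and Lemma~\ref{lem:determinacy} removes them. The maps $\Lambda_\lambda$ show that the stated relation is sufficient. It is necessary by Lemmas~\ref{lem:action}\,(1) and \ref{lem:low}.
\end{proof}

\begin{example}\label{ex:A5}
The CMC $1$ face with $q=1+i(w^3-3w^5)$ has an $A_5$-type singular point. The one with $q=1+iw^3$ has a generalized $A_5$ singular point which is not of type $A_5$.
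\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We always assume \eqref{eq:normalize}. Since $r^3W\in I_{3k-3}\subset I_{2k}$, Lemmas~\ref{lem:action}\,(1) and \ref{lem:low} show that $(a_2,\dots,a_{k-2})$ is an $\A$-invariant up to scaling. By Lemma~\ref{lem:S}\,(2), these coefficients can be prescribed one after another. Together with Theorem~\ref{thm:A5}, this proves (2).

We turn to (1). The cases $k\le5$ follow from Fact~\ref{fact:criteria} and Example~\ref{ex:A5}.

\smallskip\noindent{\it The case $k=6$.}
We start from $q=1+iw^4$ and use Lemma~\ref{lem:S}\,(2). By adding real multiples of $iw^5,\dots,iw^{11}$ in turn, we achieve $a=t^7+O(t^{15})$. Then $S\equiv S_0$ modulo $I_{15}$. By Lemma~\ref{lem:high}, we can next add real multiples of $iw^{12},iw^{13},iw^{14}$ in turn so that the part of $S$ of weight $m$ lies in $\mathcal T_m$ for $m=15,16,17$. Then $S\equiv S_0+L\xi$ modulo $I_{18}$ for some $\xi$ of weight $\ge8$. Since $L_S\xi-L\xi\in I_{23}$, Lemma~\ref{lem:action} gives $S^\xi\equiv S_0$ modulo $I_{18}$. By Lemma~\ref{lem:determinacy}, the singular point is of type $A_6$.

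\smallskip\noindent{\it The case $k\ge7$.}
Suppose that a singular point is of type $A_k$. It is then generalized $A_k$, and we take $S$ as in \eqref{eq:S}. Since $\Lambda_\lambda$ fixes $S_0$, we have $S=(S_0)^\xi$ for some $\xi$ of weight $\ge1$. By Lemma~\ref{lem:low}, $\xi$ has weight $\ge k-1$. So $S\equiv S_0-L\xi$ modulo $I_{3k-1}$. Taking the parts of weight $3k-3$, we obtain
\begin{equation}\label{eq:obstruction}
a_{2k-4}\,t^{3k-3}+W(0,0)\Bigl(x+\tfrac12k(k+1)t^{k-1}\Bigr)^3\in\mathcal T_{3k-3}.
\end{equation}
Generators of degree at most $2$ have weight at most $2k+4$. If $k\ge8$, it follows that $\mathcal T_{3k-3}=\R x^3$. But the coefficient of $x^2t^{k-1}$ in \eqref{eq:obstruction} is not zero, a contradiction.

If $k=7$, then $\mathcal T_{18}$ is spanned by $x^3$ and
\[
t^2z^2=x^2t^6+14xt^{12}+49t^{18}.
\]
In \eqref{eq:obstruction}, the coefficients of $x^2t^6$ and $xt^{12}$ are non-zero and have the ratio $1:28$ instead of $1:14$. This is again a contradiction.
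\end{proof}

\section{Conelike singular points}\label{sec:cone}

Let $p$ be a generalized conelike singular point, so that $q$ is real on the real axis. By \eqref{eq:Y}, $\chi=-\psi/Y_2^4$, and $\hat F:=F^{-1}$ satisfies
\[
\hat F^{-1}d\hat F=N(G)\,dG/\chi(G).
\]
Conversely, every real germ $\chi$ with $\chi(0)\ne0$ arises in this way, because the roles of $F$ and $\hat F$ are symmetric. Let $\hat\Phi$ be the chord function of $1/\chi$.

Regarding $\hat F$ as a function of $G$, we have $f=\hat F(G)^{-1}\hat F(\bar G)$. Thus $f$ is itself a chord of $\hat F$, with $m=\Re G$ and $\varepsilon=-i\Im G$. Here $x$ is real and $\alpha=i\rho$ is purely imaginary, and $(x,\rho)$ are coordinates of the source. By \eqref{eq:Phi},
\begin{equation}\label{eq:cone}
\check f=c_\Theta(x,\rho):=\bigl(\rho,\ \rho x,\ \rho x^2+\rho^3\Theta(x,\rho^2)\bigr),\qquad
\Theta(x,s):=-\hat\Phi(x,-s).
\end{equation}
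The standard cone is $\A$-equivalent to $c_0$. Write $\Theta=\sum\Theta_j(x)s^j$, and put
\[
R:=\chi(x)^2,\qquad \mathcal B:=\R[x,R,R',R''].
\]
Since $\chi^2(\chi')^2=\frac14(R')^2$ and $\chi^3\chi''=\frac12RR''-\frac14(R')^2$, Lemma~\ref{lem:Phi} gives
\begin{equation}\label{eq:Theta}
\Theta_0=-R/12,\qquad \Theta_1+\chi^3/20\in\mathcal B .
\end{equation}

Let $\Psi$ be the target diffeomorphism of an $\A$-equivalence from $c_\Theta$ to $c_{\tilde\Theta}$. Differentiating in $\rho$ at $\rho=0$, we see that $d\Psi_0$ maps an arc of the conic $\{[1:x:x^2]\}$ into the conic and fixes the point $x=0$. So $d\Psi_0$ is a scalar $\lambda\ne0$ times the conjugation by a real matrix whose M\"obius transformation fixes $0$. Such a conjugation is an isometry of $S^3_1$, and it preserves the standard cone. Moving the second surface by its inverse, we may assume that $d\Psi_0=\lambda\,\mathrm{id}$.

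\begin{lemma}\label{lem:cone}
If $d\Psi_0=\lambda\,\mathrm{id}$, then $\lambda^2\tilde\Theta_0-\Theta_0$ is a polynomial in $x$ of degree at most $8$, and $\lambda^4\tilde\Theta_1-\Theta_1\in\mathcal B$.
\end{lemma}

\begin{proof}
Write $\Psi\circ c_\Theta(x,\rho)=c_{\tilde\Theta}(\tilde x,\tilde\rho)$. The first two components give
\[
\tilde\rho=\lambda\rho\bigl(1+g_1\rho+g_2\rho^2+O(\rho^3)\bigr),\qquad
\tilde x=x+h_1\rho+h_2\rho^2+O(\rho^3),
\]
with $g_j,h_j\in\R[x]$. Let $\lambda^2\Delta+E_3+E_4+\cdots$ be the Taylor series of $\Delta\circ\Psi$, where $E_j$ is homogeneous of degree $j$. Put
\[
b_j=E_j(1,x,x^2),\qquad b_j^*=(\partial_\gamma E_j)(1,x,x^2).
\]
Applying $\Delta$ to both sides, we get
\[
\lambda^2\rho^4(\Theta_0+\rho^2\Theta_1)+\sum_{j=3}^6\rho^j\bigl(b_j+\rho^2\Theta_0b_j^*\bigr)
=\tilde\rho^4\,\tilde\Theta_0(\tilde x)+\tilde\rho^6\,\tilde\Theta_1(\tilde x)+O(\rho^7).
\]
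The coefficients of $\rho^4$ give $\lambda^2\Theta_0+b_4=\lambda^4\tilde\Theta_0$, and $\deg b_4\le8$. The coefficients of $\rho^6$ express $\lambda^6\tilde\Theta_1-\lambda^2\Theta_1$ as an $\R[x]$-linear combination of $1,\Theta_0,\tilde\Theta_0,\tilde\Theta_0',\tilde\Theta_0''$. All of these lie in $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The conditions on $\chi$ are invariant under M\"obius transformations of $G$, so we may use the normalization above.

\smallskip\noindent{\it Necessity in {\rm(1)}.}
Apply Lemma~\ref{lem:cone} with $\tilde\Theta=0$. Then $\chi^2$ is a polynomial of degree at most $8$, and so $\mathcal B=\R[x]$. By \eqref{eq:Theta}, $\chi^3$ is a polynomial too. Thus $\chi$ is a rational function whose square is a polynomial. Hence it is a polynomial, of degree at most $4$.

\smallskip\noindent{\it Sufficiency in {\rm(1)}.}
Let $\chi$ be a polynomial of degree at most $4$. For $b\in\C$, we solve
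\[
dG/d\theta=\chi(G),\quad G(0)=b,\qquad dT/d\theta=T\,N(G),\quad T(0)=I .
\]
The solution $T(b,\theta)$ is holomorphic near $\C\times\{0\}$. If $\chi(b)\ne0$, it is the chord $\hat F(b)^{-1}\hat F(G(\theta))$ of any local solution $\hat F$. For every $b$, its components are
\[
(\alpha,\beta,\gamma)=\theta\bigl((1,b,b^2)+O(\theta)\bigr).
\]
So $T$ lifts to the blow-up of $\C^3$ at the origin. Near each $(b,0)$, the lift parametrizes a smooth surface which meets the exceptional plane transversally along the conic $\{\Delta=0\}$.

The substitution $G\mapsto-1/G$ is induced by a conjugation. It replaces $\chi$ by $G^4\chi(-1/G)$, which is again a polynomial. So the same construction works at the point $b=\infty$ of the conic. The two constructions agree for large finite $b$, where both give the set of short chords. Since the conic is compact, we obtain a closed smooth surface $\tilde K$ in the blow-up of a small ball.

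By Remmert's theorem, the image of an analytic set under a proper holomorphic map is analytic \cite[Chapter 10]{GR}. So the image of $\tilde K$ in the ball is a hypersurface, with a reduced equation $E=0$. Its strict transform $\tilde K$ cuts the exceptional plane in the conic, with multiplicity one. Therefore the lowest homogeneous part of $E$ is a constant multiple of $\Delta$, and we take the constant to be $1$.

The real function $X\mapsto-\Re E(iX)$ on $\R^3$ has the $2$-jet $\Delta$ and vanishes on the image of $c_\Theta$. By the Morse lemma, it equals $\Delta\circ\Psi$ for a diffeomorphism $\Psi$ tangent to the identity. Then $\Psi\circ c_\Theta=\tilde\rho\,(1,\tilde x,\tilde x^2)$, with smooth functions $\tilde\rho=\rho+O(\rho^2)$ and $\tilde x=x+O(\rho)$. So $p$ is conelike.

\smallskip\noindent{\it Proof of {\rm(2)}.}
The second germ is generalized conelike as well. Let $\tilde\chi$ be its function, after the isometry which makes $d\Psi_0=\lambda\,\mathrm{id}$. By Lemma~\ref{lem:cone} and \eqref{eq:Theta}, there is $e\in\R[x]$ such that
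\begin{equation}\label{eq:rigid}
(\lambda\tilde\chi)^2=R+e,\qquad R\,\chi-\lambda(R+e)\,(\lambda\tilde\chi)\in\mathcal B .
\end{equation}
By hypothesis, $\mathcal B$ is a polynomial ring in the four variables $x,R,R',R''$. If $e\ne0$, then $R$ and $R+e$ are non-associate primes of $\mathcal B$. So $1,\sqrt R,\sqrt{R+e}$ are linearly independent over $\mathcal B$, which contradicts \eqref{eq:rigid}.

Thus $e=0$ and $\lambda\tilde\chi=\pm\chi$. Now \eqref{eq:rigid} says that $(1\mp\lambda)R\chi\in\mathcal B$, so $\lambda=\pm1$ and $\tilde\chi=\chi$. Since $\chi$ determines $\hat F$, the two surfaces coincide as functions of $G$.
\end{proof}

\begin{example}
Since $\chi=-\psi/Y_2^4$, the condition in Theorem~\ref{thm:C}\,(1) says that $\psi$ is a quartic form in $Y_1,Y_2$. Equivalently, $\psi$ solves the fourth symmetric power of $Y''=qY$. In view of $q\psi=1$, this equation is
\[
\psi^{(5)}=20q\psi'''+30q'\psi''+18q''\psi'+4q'''\psi .
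\]
It holds for $q=1$. For $q=1+w$, the two sides are $-120$ and $-60$ at $w=0$. So the first surface has a conelike singular point and the second does not, although both conjugates have $5/2$-cuspidal edges.

Theorem~\ref{thm:C}\,(2) applies, for instance, to $\chi=\Gamma(1+G)$, since by H\"older's theorem the gamma function satisfies no algebraic differential equation.
\end{example}

\section{Singular points without moduli}\label{sec:final}

\begin{definition}\label{def:moduli}
Let $p$ be a singular point of a CMC $1$ face $f$, and fix a sufficiently small closed disc around $p$. We say that $p$ {\it has moduli} if the following holds for every $\delta>0$ and every neighborhood $U$ of $p$. The CMC $1$ faces whose Weierstrass data are uniformly $\delta$-close to those of $f$ on the disc exhibit uncountably many $\A$-classes of singular points in $U$.
\end{definition}

It remains to find an invariant of degenerate singular points. In \eqref{eq:model}, take the coordinate $\zeta$ centered at $p$ such that $\omega=d\zeta$. The point $p$ is degenerate if and only if $w=O(\zeta^2)$.

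\begin{lemma}\label{lem:degenerate}
Among the singular points with $w=c\zeta^2+O(\zeta^3)$ and $c\notin\R$, the number $|\Im c|/|c|$ is an $\A$-invariant.
\end{lemma}

\begin{proof}
We write $O_n$ for $O(|\zeta|^n)$. By \eqref{eq:model},
\[
F=\begin{pmatrix}1+\frac13c\zeta^3+O_4&-\frac15c^2\zeta^5+O_6\\[1mm] \zeta+O_4&1-\frac13c\zeta^3+O_4\end{pmatrix}.
\]
Hence
\[
(x,y,z):=\tfrac12\check f=\bigl(\Im\zeta+O_4,\ \tfrac13\Im(c\zeta^3)+O_4,\ \tfrac15\Im(c^2\zeta^5)+O_6\bigr).
\]
By \eqref{eq:conormal}, we have $\mu\,dx+t\,dy+dz=0$ with analytic functions $\mu$ and $t$. Evaluating this along the curves $x=\text{const}$ gives $t=-2\Re(c\zeta^2)+O_3$, and then $\mu=O_4$. So the Legendrian lift $(x,y,z,t,\mu)$ has rank one at $p$, and its $2$-jet is
\[
\bigl(\Im\zeta,\,0,\,0,\,-2\Re(c\zeta^2),\,0\bigr).
\]
Its intrinsic second derivative \cite[Chapter VI]{GG} pairs the kernel $\{\Im\zeta=0\}$ with the tangent plane of the source and takes values in the cokernel. It vanishes exactly on the line $\Re(c\zeta)=0$.

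Thus an $\A$-equivalence preserves this line, the kernel, and the pair of tangent lines $\Im(c\zeta^2)=0$ of the singular set. Write $c=|c|e^{2i\theta}$. In the coordinate $e^{i\theta}\zeta$, the pair consists of the two axes, and the other two lines have the slopes $\cot\theta$ and $\tan\theta$. So the cross ratio $\tan^2\theta$ is an invariant up to inversion. It determines $|\sin2\theta|=|\Im c|/|c|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Fact~\ref{fact:criteria} and Theorem~\ref{thm:criterion}, a singular point is in the list if and only if it is non-degenerate and $\Im\varphi$ has order at most $2$ along the singular curve. This condition is open with respect to the point and the Weierstrass data. As the list is countable, such a point has no moduli.

Let $p$ be any other non-degenerate singular point, so that $\Im q=O(u^3)$. We add $i(\delta_3w^3+\delta_5w^5+\delta_6w^6)$ to $q$, with small real $\delta_j$. Fix $\delta_3$ so that $p$ becomes generalized $A_5$. The change of $w$ which achieves \eqref{eq:normalize} does not depend on $\delta_5$ or $\delta_6$. So in Theorem~\ref{thm:A5}, $a_2$ is a non-constant affine function of $\delta_5$ and does not depend on $\delta_6$. Fix $\delta_5$ so that $a_2\ne0$. Then $a_3$ is a non-constant affine function of $\delta_6$, and the invariant $a_3^2/a_2^3$ takes uncountably many values.

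Finally, let $p$ be degenerate. We replace $w$ by $w+\delta\zeta^2$ with small $\delta\in\C$. Then the invariant of Lemma~\ref{lem:degenerate} takes uncountably many values.
\end{proof}

\appendix
\section{Calculation of $\Phi_0$ and $\Phi_1$ (Proof of Lemma~\ref{lem:Phi})}

For $U=\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ we have $N(w+m)=UN(w)U^{-1}$. Conjugation by $U$ maps $(\alpha,\beta,\gamma)$ to
\[
(\alpha,\ \beta+m\alpha,\ \gamma+2m\beta+m^2\alpha).
\]
It preserves $\alpha$ and $\Delta$ and shifts $x$ by $m$. So the chord function of $q(m+\cdot)$ is $\Phi(m+x,s)$, and it suffices to verify each formula at $x=0$.

Let $m=0$. In \eqref{eq:ODE} we have $q_+=2q_0+2q_2\varepsilon^2+O(\varepsilon^4)$, $q_-=2q_1\varepsilon+O(\varepsilon^3)$ and $\tau=1+O(\varepsilon^4)$. Integrating, we obtain
\begin{align*}
\alpha&=2q_0\varepsilon+\tfrac13(2q_2+4q_0^2)\varepsilon^3+O(\varepsilon^5),\\
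\beta&=\tfrac23q_1\varepsilon^3+O(\varepsilon^5),\\
\gamma&=\tfrac23q_0\varepsilon^3+\tfrac15\bigl(2q_2-\tfrac43q_0^2\bigr)\varepsilon^5+O(\varepsilon^7).
\end{align*}
Hence
\[
\frac{\Delta}{\alpha^4}=\frac{\gamma}{\alpha^3}-\frac{\beta^2}{\alpha^4}
=\frac1{12q_0^2}\left\{1-\left(\frac{2q_2}{5q_0}+\frac{12q_0}{5}+\frac{q_1^2}{3q_0^2}\right)\varepsilon^2\right\}+O(\varepsilon^4).
\]
The constant term shows that $\Phi_0=1/(12q^2)$.

Since $x=q_1\varepsilon^2/(3q_0)+O(\varepsilon^4)$, we also have
\[
\Phi(x,\alpha^2)=\frac1{12q_0^2}\left(1-\frac{2q_1^2}{3q_0^2}\varepsilon^2\right)+4q_0^2\,\Phi_1(0)\,\varepsilon^2+O(\varepsilon^4).
\]
Comparing the two expansions gives
\[
\Phi_1(0)=-\frac{q_2}{120q_0^5}+\frac{q_1^2}{144q_0^6}-\frac1{20q_0^3}.
\]
At $0$ we have $q_0=1/\psi$, $q_1=-\psi'/\psi^2$ and $q_2=(\psi')^2/\psi^3-\psi''/(2\psi^2)$. Substituting these yields the formula for $\Phi_1$. \qed

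\begin{thebibliography}{99}

\bibitem{Akutagawa}
K.~Akutagawa, {\it On spacelike hypersurfaces with constant mean curvature in the de Sitter space}, Math. Z. {\bf 196} (1987), 13--19.

\bibitem{AGV}
V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, {\it Singularities of Differentiable Maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{Fujimori}
S.~Fujimori, {\it Spacelike CMC $1$ surfaces with elliptic ends in de Sitter $3$-space}, Hokkaido Math. J. {\bf 35} (2006), 289--320.

\bibitem{FRUYY}
S.~Fujimori, W.~Rossman, M.~Umehara, K.~Yamada and S.-D.~Yang, {\it New maximal surfaces in Minkowski $3$-space with arbitrary genus and their cousins in de Sitter $3$-space}, Results Math. {\bf 56} (2009), 41--82.

\bibitem{FSUY}
S.~Fujimori, K.~Saji, M.~Umehara and K.~Yamada, {\it Singularities of maximal surfaces}, Math. Z. {\bf 259} (2008), 827--848.

\bibitem{GG}
M.~Golubitsky and V.~Guillemin, {\it Stable Mappings and Their Singularities}, Springer, 1973.

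\bibitem{GR}
H.~Grauert and R.~Remmert, {\it Coherent Analytic Sheaves}, Springer, 1984.

\bibitem{HS}
A.~Honda and H.~Sato, {\it Singularities of spacelike mean curvature one surfaces in de Sitter space}, arXiv:2103.13849.

\bibitem{Ishikawa}
G.~Ishikawa, {\it Developable of a curve and determinacy relative to osculation-type}, Quart. J. Math. Oxford (2) {\bf 46} (1995), 437--451.

\bibitem{Mond}
D.~Mond, {\it On the classification of germs of maps from $\R^2$ to $\R^3$}, Proc. London Math. Soc. (3) {\bf 50} (1985), 333--369.

\bibitem{MNO}
C.~Mu\~noz-Cabello, J.~J.~Nu\~no-Ballesteros and R.~Oset Sinha, {\it Singularities of frontal surfaces}, arXiv:2205.02097.

\bibitem{Ramanathan}
J.~Ramanathan, {\it Complete spacelike hypersurfaces of constant mean curvature in de Sitter space}, Indiana Univ. Math. J. {\bf 36} (1987), 349--359.

\end{thebibliography}

\end{document}
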